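\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{\bf A short proof of boundedness in a 2D Keller--Segel--Navier--Stokes system with nonlinear diffusion and rotational flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
\[
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(nS(x,n,c)\nabla c),\\
&c_t+u\cdot\nabla c=\Delta c-c+n,\\
&u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi,\qquad \nabla\cdot u=0
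\end{aligned}\right.
\]
in a smooth bounded planar domain, where $S$ is a bounded matrix-valued function. Ke and Zheng proved that it has a global bounded weak solution for every $m>1$. We give a short proof of their theorem. Starting from conservation of mass alone, one differential inequality bounds $\|n\|_{L^{3m}}$ by a fixed power of $\sup c$. A truncation argument, which does not see the fluid, bounds $\sup c$ by an arbitrarily small power of $\sup_t\|n\|_{L^{3m}}$. Hence both are bounded, and the same truncation argument then bounds $n$ in $L^\infty$.
\end{abstract}

\section{Introduction}

Many microorganisms move along the gradient of a chemical which they secrete themselves. Keller and Segel \cite{KS} explained how this feedback makes a population aggregate. In a liquid, cells and chemical are also carried by a flow which the weight of the cells sets in motion \cite{Tuval}. Near surfaces the chemotactic drift may have a rotational part \cite{XO}, and the diffusion of the cells may be of porous medium type \cite{DLM}. Together these effects lead to
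\begin{equation}\label{sys}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(nS(x,n,c)\nabla c),&&x\in\Omega,\ t>0,\\
&c_t+u\cdot\nabla c=\Delta c-c+n,&&x\in\Omega,\ t>0,\\
&u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi,&&x\in\Omega,\ t>0,\\
&\nabla\cdot u=0,&&x\in\Omega,\ t>0,
\end{aligned}\right.
\end{equation}
for the cell density $n$, the signal $c$, the fluid velocity $u$ and the pressure $P$.

In the plane, the case $m=1$, $S=I$ is critical. Large mass can produce unbounded solutions even without a fluid \cite{HW}, while Du, Wang and Zhang \cite{DWZ} recently proved boundedness for mass below $4\pi$. For $m=1$ and $|S|\le C(1+n)^{-\alpha}$ with $\alpha>0$, bounded solutions of arbitrary mass were found by Wang and Xiang \cite{WX} when $\kappa=0$, and by Wang, Winkler and Xiang \cite{WWX} for the Navier--Stokes coupling in convex domains. Ahn and Hwang \cite{AH} treat an elliptic signal equation with a sensitivity that decays in $c$. For $m>1$ and merely bounded $S$, Li, Wang and Xiang \cite{LWX} settled the case of $\kappa=0$ and convex $\Omega$. Ke and Zheng \cite{KZ} removed both restrictions; see \cite{WXie} for a related model.

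The proof in \cite{KZ} passes through a chain of estimates. It first bounds $\io n^{m-1}+\io c^2+\io|u|^2$. It then bounds, in turn, $c$ in every $L^q$, the functional $\io n^m+\io|\nabla c|^2$, $\nabla u$ in $L^2$, $\nabla c$ in $L^{2m}$, and $n$ in every $L^p$, and it ends with a Moser iteration. The $L^{2m}$ step needs a fractional trace inequality to control a boundary integral.

We show that one estimate can replace this chain. Treat $K=1+\sup c$ as an unknown constant, and put $Y=(1+\io n^{3m})^{1/(3m-1)}$. For suitable constants $\alpha$ and $\beta$, the functional
\[
Y^{3m-3}+\alpha K^2\io|\nabla c|^2+\beta K^4\io|u|^2
\]
dissipates $Y^{4m-3}$ and has a source of size $K^4Y$. Since $4m-3>1$, it follows that $Y$ is at most a fixed power of $K$. On the other hand, $K\le C_\delta(\sup Y)^\delta$ for every $\delta>0$, whatever the velocity field is. So $n$ is bounded in $L^{3m}$. The fluid enters this argument only through its energy inequality, and no boundary integral occurs. Once $n$ is bounded in $L^3$, the three equations can be treated separately.

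We impose the initial and boundary conditions
\begin{gather}
n(\cdot,0)=n_0,\qquad c(\cdot,0)=c_0,\qquad u(\cdot,0)=u_0\qquad\text{in }\Omega,\label{ic}\\
(\nabla n^m-nS(x,n,c)\nabla c)\cdot\nu=\nabla c\cdot\nu=0,\qquad u=0\qquad\text{on }\partial\Omega.\label{bc}
\end{gather}
Let $\cP$ be the Helmholtz projection onto $L^2_\sigma(\Omega)$, and let $A=-\cP\Delta$ be the Stokes operator, with $D(A)=H^2\cap H^1_0\cap L^2_\sigma$. We assume that
\begin{gather}
S\in C^0(\bar\Omega\times[0,\infty)^2;\mathbb R^{2\times2}),\qquad |S|\le C_S,\qquad \phi\in W^{1,\infty}(\Omega),\label{hyp1}\\
0\le n_0\in L^\infty(\Omega),\qquad 0\le c_0\in W^{1,\infty}(\Omega),\qquad u_0\in D(A).\label{hyp2}
\end{gather}

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary, let $m>1$ and $\kappa\in\mathbb R$, and assume \eqref{hyp1}--\eqref{hyp2}. Then \eqref{sys}--\eqref{bc} has a global weak solution $(n,c,u,P)$ in the sense of Definition \ref{weak}, and there is $C>0$ such that
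\begin{equation}\label{bound}
\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_{L^\infty(\Omega)}\le C\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

\begin{remark}
(i) This contains Theorem 1.1 of \cite{KZ}, where $S\in C^2$, $\phi,c_0\in W^{2,\infty}$, and $n_0$ is H\"older continuous. No result on chemotaxis systems is used in the proof.

(ii) The ingredients have earlier sources. Testing the signal equation by $-\Delta c$ and moving a derivative onto $u$ is done as in \cite{KZ}. Estimating the other unknowns by powers of a still unknown norm of $n$, and closing with an exponent below one, is the strategy of Winkler's conditional estimates \cite{Wcond}; see also \cite{Wflux}. Bounds independent of a solenoidal drift go back to Nash's method \cite{Nash}, and one is applied to an elliptic signal equation in \cite[Lemma 2.2]{AH}. Lemma \ref{trunc} is a version of the level set method of De Giorgi and Stampacchia \cite{Stamp}. The sum of the kinetic energy and a concave function of another energy is used in \cite{DWZ}. Our contribution is the weighted functional above and the way in which its estimate closes.
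\end{remark}

Section 2 contains two lemmas on the separate equations and the construction of approximate solutions. Section 3 proves the uniform bounds, and Section 4 passes to the limit.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The letters $C$, $\eta$, $\lambda$ denote positive constants which depend only on $\Omega$, $m$, $\kappa$, $C_S$, $\phi$ and the initial data, unless further dependence is shown. Differential inequalities hold for almost every $t$. Put $Q_T=\Omega\times(0,T)$ and
\[
W_T=L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*),\qquad X_T=L^2(0,T;H^2)\cap H^1(0,T;L^2).
\]
The embeddings $W_T\subset L^2(Q_T)$ and $X_T\subset L^2(0,T;H^1)$ are compact \cite{Simon}.

Let $u$ be bounded with values in $L^2_\sigma$, let $a$ and $1/a$ be positive and bounded, and let $f,g\in L^2(Q_T)$. We say that $z\in W_T$ solves
\begin{equation}\label{lin}
z_t+u\cdot\nabla z=\nabla\cdot(a\nabla z-g)+f,\qquad (a\nabla z-g)\cdot\nu=0\ \text{ on }\partial\Omega,
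\end{equation}
if $\langle z_t,\psi\rangle+\io\psi\,u\cdot\nabla z+\io(a\nabla z-g)\cdot\nabla\psi=\io f\psi$ for all $\psi\in H^1$ and almost every $t$. For each $z(0)\in L^2$ there is exactly one solution, and its $W_T$-norm is controlled by $T$ and the bounds on the data \cite[Chapter 3]{LM}. If $F'$ is Lipschitz, then $\io F(z)$ is absolutely continuous in $t$ and
\[
\langle z_t,F'(z)\rangle=\ddt\io F(z),\qquad \io F'(z)\,u\cdot\nabla z=0.
\]
Thus the drift disappears whenever we test by a function of $z$.

The first lemma will be applied once to $c$ and once to $n$.

\begin{lemma}\label{trunc}
Let $1<q\le\frac65$. Suppose that $z\ge0$ solves \eqref{lin}, that $a\ge1$ on $\{z>1\}$, and that $B\ge1$ is an upper bound for
\[
\|z(0)\|_\infty,\qquad \|z(t)\|_1,\qquad \|f_+(t)\|_q,\qquad \|g(t)\|_3\qquad(0<t<T).
\]
Then $z\le C_qB$ in $Q_T$, where $C_q$ depends only on $\Omega$ and $q$.
\end{lemma}

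\begin{proof}
Put $\theta=1-\frac1q\le\frac16$. For $k\ge k_0:=(1+2/|\Omega|)B$ let
\[
v=(z-k)_+,\qquad \mu(k)=\sup_{0\le t\le T}|\{z(t)>k\}|\le|\Omega|/2 .
\]
Since $v(t)$ vanishes on at least half of $\Omega$, the Sobolev--Poincar\'e and H\"older inequalities give
\begin{equation}\label{sp}
\|v\|_s\le C(s)\|\nabla v\|_{2s/(s+2)}\le C(s)\mu(k)^{1/s}\|\nabla v\|_2\qquad(2\le s<\infty).
\end{equation}
We test \eqref{lin} by $v$ and use \eqref{sp} with $s=1/\theta$:
\[
\frac12\ddt\|v\|_2^2+\|\nabla v\|_2^2\le B\|v\|_{1/\theta}+B\mu(k)^{1/6}\|\nabla v\|_2\le C_1B\mu(k)^\theta\|\nabla v\|_2 .
\]
By \eqref{sp} with $s=2$, it follows that $\ddt\|v\|_2^2\le0$ whenever $\|v\|_2>C_2B\mu(k)^{\frac12+\theta}$. Here $C_1$ and $C_2$ depend only on $\Omega$ and $q$. As $v(0)=0$, the norm $\|v\|_2$ never exceeds this threshold. Hence
\[
(h-k)^2\mu(h)\le C_2^2B^2\mu(k)^{1+2\theta}\qquad\text{for all }h>k\ge k_0 .
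\]
Take $k_j=k_0+(1-2^{-j})d$ with $d=2^{1+1/(2\theta)}|\Omega|^\theta C_2B$. Induction gives $\mu(k_j)\le2^{-j/\theta}|\Omega|$, so $z\le k_0+d$.
\end{proof}

Next we recall the classical bounds for the fluid and the signal when the density is given. They use the semigroup estimates
\begin{gather}
\|e^{-tA}\cP h\|_\infty\le Ct^{-\frac34}e^{-\lambda t}\|h\|_{4/3},\label{stokes}\\
\|e^{t\Delta}h\|_{W^{1,s}}\le C\big(1+t^{-\frac12-\frac1r+\frac1s}\big)\|h\|_r,\qquad
\|e^{t\Delta}h\|_{W^{1,\infty}}\le C\|h\|_{W^{1,\infty}},\label{heat}
\end{gather}
where $t>0$, $1\le r\le s\le\infty$, and $e^{t\Delta}$ is the Neumann heat semigroup. Estimate \eqref{stokes} follows from the spectral theorem, the inequalities $\|v\|_\infty^2\le C\|v\|_2\|Av\|_2$ and $\|v\|_4^2\le C\|v\|_2\|A^{1/2}v\|_2$, and duality. The estimates \eqref{heat} follow from the heat kernel bound $|G|+t^{1/2}|\nabla_xG|\le Ct^{-1}e^{-|x-y|^2/(Ct)}$ for $t\le1$ \cite{EI}. For the second one, write $\nabla e^{t\Delta}h(x)=\io\nabla_xG(x,y,t)(h(y)-h(x))\,dy$.

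\begin{lemma}\label{given}
Let $0\le\rho\in L^\infty(Q_T)$ and $\|\rho(t)\|_3\le R$ for $0<t<T$. Then
\begin{equation}\label{uc}
\left\{\begin{aligned}
&u_t+Au=\cP[\rho\nabla\phi-\kappa(u\cdot\nabla)u],&&u(0)=u_0,\\
&c_t+u\cdot\nabla c=\Delta c-c+\rho,\quad \nabla c\cdot\nu|_{\partial\Omega}=0,&&c(0)=c_0
\end{aligned}\right.
\end{equation}
has a unique solution with $u,c\in X_T$. It satisfies $c\ge0$ and
\begin{gather}
\ddt\|u\|_2^2+\|\nabla u\|_2^2\le C\|\rho\|_2^2,\label{uenergy}\\
\sup_{0\le t\le T}\big(\|u\|_\infty+\|c\|_{W^{1,\infty}}\big)\le C(R),\qquad \|u\|_{X_T}+\|c\|_{X_T}\le C(R,T).\label{ucbound}
\end{gather}
\end{lemma}

\begin{proof}
The planar (Navier--)Stokes equations with initial value in $H^1_0\cap L^2_\sigma$ and force in $L^2(Q_T)$ have a unique solution in $X_T$ \cite[Chapter III]{Temam}. Testing by $u$ gives \eqref{uenergy}, which bounds $\|u(t)\|_2$ and $\int_{(t-1)_+}^t\|\nabla u\|_2^2$ by $C(R)$. Testing by $Au$ and using $\|u\|_4\|\nabla u\|_4\le C\|u\|_2^{1/2}\|\nabla u\|_2\|Au\|_2^{1/2}$ gives
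\[
\ddt\|\nabla u\|_2^2+\|Au\|_2^2\le C\|u\|_2^2\|\nabla u\|_2^4+C\|\rho\|_2^2 .
\]
Each interval $[(t-1)_+,t]$ contains a time at which $\|\nabla u\|_2\le C(R)$. Gronwall's lemma, started at that time, yields $\|\nabla u(t)\|_2\le C(R)$. So $\rho\nabla\phi-\kappa(u\cdot\nabla)u$ is bounded in $L^{4/3}$. Duhamel's formula, \eqref{stokes} and $u_0\in D(A)$ now give $\|u\|_\infty\le C(R)$.

The equation for $c$ is then linear with bounded coefficients. It has a unique solution in $X_T$, which is nonnegative by the maximum principle. Testing by $c$ and by $-\Delta c$ gives
\[
\ddt\|c\|_2^2+\|c\|_{H^1}^2\le\|\rho\|_2^2,\qquad
\ddt\|\nabla c\|_2^2+\|\Delta c\|_2^2\le2\|\rho\|_2^2+C(R)\|\nabla c\|_2^2 .
\]
Adding a large multiple of the first inequality to the second shows that $\|c\|_{H^1}\le C(R)$. Now apply \eqref{heat} to
\[
c(t)=e^{t(\Delta-1)}c_0+\int_0^te^{(t-\tau)(\Delta-1)}(\rho-u\cdot\nabla c)(\tau)\,d\tau,
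\]
first with $(r,s)=(2,3)$ and then with $(r,s)=(3,\infty)$. This bounds $c$ in $W^{1,3}$ and then in $W^{1,\infty}$. The bounds in $X_T$ follow by integrating the inequalities that contain $Au$ and $\Delta c$, and using the equations.
\end{proof}

We regularize only the first equation of \eqref{sys}. Let $\eps\in(0,1)$ satisfy $\eps\|n_0\|_\infty\le1$, put $\chi_\eps(s)=\min\{s,\frac1\eps-s\}$ for $0\le s\le\frac1\eps$, and consider
\begin{equation}\label{app}
n_t+u\cdot\nabla n=\nabla\cdot\big(m(n+\eps)^{m-1}\nabla n-\chi_\eps(n)S(x,n,c)\nabla c\big),\qquad n(0)=n_0,
\end{equation}
with zero flux through $\partial\Omega$, as in \eqref{lin}.

\begin{lemma}\label{exist}
For every $T>0$ there are $n\in W_T$ and $c,u\in X_T$, with $0\le n\le\frac1\eps$, which solve \eqref{app} and \eqref{uc} with $\rho=n$.
\end{lemma}

\begin{proof}
Given $v\in L^2(Q_T)$, put $\rho=\min\{v_+,\frac1\eps\}$ and solve \eqref{uc}. Let $\Phi(v)$ be the solution of \eqref{lin} with initial value $n_0$ and
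\[
a=m(\rho+\eps)^{m-1},\qquad g=\chi_\eps(\rho)S(x,\rho,c)\nabla c,\qquad f=0.
\]
By Lemma \ref{given}, $a$, $1/a$, $g$ and $u$ are bounded independently of $v$. So the range of $\Phi$ is bounded in $W_T$, hence relatively compact in $L^2(Q_T)$.

Suppose that $v_j\to v$ in $L^2(Q_T)$. Along a subsequence, $c_j$ and $u_j$ converge weakly in $X_T$ and $\Phi(v_j)$ converges weakly in $W_T$, while $\rho_j$, $c_j$, $\nabla c_j$ and $u_j$ converge boundedly almost everywhere. The limits solve the three problems belonging to $v$. By uniqueness, $\Phi$ is continuous, and Schauder's theorem gives a fixed point $n$.

The field $g$ vanishes wherever $n\notin(0,\frac1\eps)$. Testing by $\min\{n,0\}$ and by $(n-\frac1\eps)_+$ therefore shows that $0\le n\le\frac1\eps$, that is, $\rho=n$.
\end{proof}

\section{A priori estimates}

In this section $(n,c,u)$ is a solution from Lemma \ref{exist}. Put
\[
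N=n+\eps,\qquad Y(t)=\Big(1+\io N^{3m}\Big)^{\frac1{3m-1}},\qquad K=1+\|c\|_{L^\infty(Q_T)} .
\]
Both $K$ and $\sup_tY$ are finite, and $K,Y\ge1$. No constant below depends on $\eps$, $T$ or $K$.

Integrating the equations for $n$ and $c$ gives
\begin{equation}\label{mass}
\io n=\io n_0,\qquad \io c\le\max\Big\{\io n_0,\io c_0\Big\}.
\end{equation}
By H\"older interpolation with $\io N\le C$, we obtain
\begin{equation}\label{holder}
\io N^s\le CY^{s-1}\quad(1\le s\le3m),\qquad Y^{4m-1}\le C\Big(1+\io N^{4m}\Big).
\end{equation}
In particular $\|n\|_2^2\le CY$. We now test the equations for $n$ and $c$ once each.

\begin{lemma}\label{nlemma}
We have
\begin{equation}\label{nineq}
\ddt Y^{3m-3}+\eta Y^{4m-3}\le C\|\nabla c\|_4^4+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=N^{2m-\frac12}$ and $\cD=1+\|\nabla w\|_2^2$. For $s\in\{1,3\}$, the gradient of $wN^{s/2}$ is a constant multiple of $N^{s/2}\nabla w$. So the embedding $W^{1,1}\subset L^2$ and the Cauchy--Schwarz inequality give
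\[
\io N^{4m-1+s}\le C\|wN^{s/2}\|_{W^{1,1}}^2\le C\Big(\|\nabla w\|_2^2+\io N^{4m-1}\Big)\io N^s .
\]
For $s=1$, Young's inequality absorbs $\io N^{4m-1}$ into the left side, and we get $\io N^{4m}\le C\cD$. Together with the case $s=3$ and \eqref{holder}, this yields
\begin{equation}\label{gn}
Y^{4m-1}\le C\cD,\qquad \io N^{4m+2}\le C\cD Y^2 .
\end{equation}
Test \eqref{app} by $N^{3m-1}$. Since $|\chi_\eps(n)S|\le C_SN$, there is $\eta_1=\eta_1(m)>0$ such that
\begin{align*}
\ddt Y^{3m-1}+2\eta_1\|\nabla w\|_2^2
&\le C\io N^{m+\frac12}|\nabla w||\nabla c|\\
&\le C\cD^{\frac12}(\cD Y^2)^{\frac14}\|\nabla c\|_4
\le\eta_1\cD+CY^2\|\nabla c\|_4^4 .
\end{align*}
By \eqref{gn}, therefore, $\ddt Y^{3m-1}+\eta Y^{4m-1}\le CY^2\|\nabla c\|_4^4+C$. Now divide by $Y^2\ge1$ and use
$Y^{-2}\ddt Y^{3m-1}=\frac{3m-1}{3m-3}\ddt Y^{3m-3}$.
\end{proof}

\begin{lemma}\label{clemma}
We have
\begin{equation}\label{cineq}
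\ddt\|\nabla c\|_2^2+2\|\nabla c\|_2^2+\eta K^{-2}\|\nabla c\|_4^4\le CY+CK^2\|\nabla u\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla c\cdot\nu=0$, elliptic regularity gives $\|D^2c\|_2\le C\|\Delta c\|_2$, and
\[
\io|\nabla c|^4=-\io c\,\nabla\cdot(|\nabla c|^2\nabla c)\le CK\|\nabla c\|_4^2\|D^2c\|_2 .
\]
This proves the Gagliardo--Nirenberg inequality
\begin{equation}\label{l4}
\|\nabla c\|_4^2\le CK\|\Delta c\|_2 .
\end{equation}
Test the equation for $c$ by $-\Delta c$. As $u=0$ on $\partial\Omega$ and $\io u\cdot\nabla|\nabla c|^2=0$, we find
\begin{align*}
\frac12\ddt\|\nabla c\|_2^2+\|\nabla c\|_2^2+\|\Delta c\|_2^2
&=-\io n\Delta c-\sum_{i,j}\io\partial_iu_j\,\partial_ic\,\partial_jc\\
&\le\big(\|n\|_2+CK\|\nabla u\|_2\big)\|\Delta c\|_2 .
\end{align*}
Young's inequality, $\|n\|_2^2\le CY$ and \eqref{l4} give \eqref{cineq}.
\end{proof}

The main estimate comes from adding these two inequalities to the energy inequality of the fluid.

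\begin{lemma}\label{key}
We have $Y(t)\le C$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let
\[
E=Y^{3m-3}+\alpha K^2\|\nabla c\|_2^2+\beta K^4\|u\|_2^2 .
\]
Choose $\alpha$ so large that $\alpha K^2$ times \eqref{cineq} absorbs the term $C\|\nabla c\|_4^4$ in \eqref{nineq}. Then choose $\beta$ so large that $\beta K^4$ times \eqref{uenergy} absorbs the resulting term $C\alpha K^4\|\nabla u\|_2^2$, with $K^4\|\nabla u\|_2^2$ to spare. Neither choice depends on $K$. Adding the three inequalities, and using $K,Y\ge1$ and $\|n\|_2^2\le CY$, we get
\[
E'+\eta Y^{4m-3}+2\alpha K^2\|\nabla c\|_2^2+K^4\|\nabla u\|_2^2\le CK^4Y .
\]
Since $4m-3>1$, Young's inequality gives
\[
CK^4Y\le\frac\eta2Y^{4m-3}+CK^\sigma,\qquad\text{where }\sigma=\frac{4m-3}{m-1}>4 .
\]
By $Y^{4m-3}\ge Y^{3m-3}$ and Poincar\'e's inequality for $u$, it follows that $E'+\lambda E\le CK^\sigma$. As $E(0)\le CK^4$, the number $M=\sup_{[0,T]}Y$ satisfies
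\begin{equation}\label{MK}
M^{3m-3}\le CK^\sigma .
\end{equation}

Next fix $q\in(1,\frac65]$ so close to $1$ that $\sigma(1-\frac1q)<3m-3$. Apply Lemma \ref{trunc} to $z=c$, with $a=1$, $g=0$ and $f=n-c\le n$. By \eqref{mass} and \eqref{holder},
\begin{equation}\label{KM}
K\le C\Big(1+\sup_{[0,T]}\|n\|_q\Big)\le CM^{1-\frac1q} .
\end{equation}
From \eqref{MK} and \eqref{KM} we get $M^{3m-3}\le CM^{\sigma(1-1/q)}$. Since $M$ is finite, $M\le C$.
\end{proof}

\begin{lemma}\label{all}
We have $\|n(t)\|_\infty+\|c(t)\|_{W^{1,\infty}}+\|u(t)\|_\infty\le C$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Since $3m>3$, Lemma \ref{key} bounds $\|n\|_3$. So Lemma \ref{given} bounds $\|u\|_\infty$ and $\|c\|_{W^{1,\infty}}$. Then $g=\chi_\eps(n)S\nabla c$ is bounded in $L^3$, and $a=m(n+\eps)^{m-1}\ge1$ on $\{n>1\}$. Lemma \ref{trunc}, with $z=n$ and $f=0$, bounds $\|n\|_\infty$.
\end{proof}

\section{Proof of the main result}

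We use the following notion of solution.

\begin{definition}\label{weak}
A quadruple $(n,c,u,P)$ with $n,c\ge0$ is a global weak solution of \eqref{sys}--\eqref{bc} if the following holds for every $T>0$. First,
\[
n\in L^\infty(Q_T)\cap H^1(0,T;(H^1)^*),\qquad n^m,P\in L^2(0,T;H^1),\qquad c,u\in X_T .
\]
Second, the last three equations of \eqref{sys} hold almost everywhere, and \eqref{ic} and the boundary conditions for $c$ and $u$ hold in the sense of traces. Third, for all $\psi\in H^1$ and almost every $t$,
\begin{equation}\label{weakn}
\langle n_t,\psi\rangle+\io\big(\nabla n^m-nS(x,n,c)\nabla c-nu\big)\cdot\nabla\psi=0 .
\end{equation}
\end{definition}

Integration by parts turns these conditions into the integral identities of \cite[Definition 4.1]{KZ}, up to evident misprints there such as the omitted factor $S$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(n_\eps,c_\eps,u_\eps)$ be a solution from Lemma \ref{exist} on the interval $(0,\frac1\eps)$, and put $N_\eps=n_\eps+\eps$. By Lemma \ref{all}, we have $\chi_\eps(n_\eps)=n_\eps$ for small $\eps$. Thus $n_\eps$ satisfies \eqref{weakn} with $\nabla N_\eps^m$ in place of $\nabla n^m$.

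Fix $T>0$ and let $\eps<1/T$. By Lemmas \ref{given} and \ref{all}, $c_\eps$ and $u_\eps$ are bounded in $X_T$. Testing by $N_\eps^m$ gives
\[
\frac1{m+1}\ddt\io N_\eps^{m+1}+\|\nabla N_\eps^m\|_2^2\le C\|\nabla N_\eps^m\|_2 .
\]
So $N_\eps^m$ is bounded in $L^2(0,T;H^1)$, and by the equation $\partial_tN_\eps$ is bounded in $L^2(0,T;(H^1)^*)$. The embedding $L^2\subset(H^1)^*$ is compact, so the Arzel\`a--Ascoli theorem gives a sequence $\eps\to0$ along which $N_\eps$ converges in $C^0([0,T];(H^1)^*)$. For $\eps$ and $\delta$ in this sequence,
\begin{align*}
\int_{Q_T}|N_\eps-N_\delta|^{m+1}
&\le\int_{Q_T}(N_\eps^m-N_\delta^m)(N_\eps-N_\delta)\\
&\le\|N_\eps^m-N_\delta^m\|_{L^2(0,T;H^1)}\|N_\eps-N_\delta\|_{L^2(0,T;(H^1)^*)}\longrightarrow0 .
\end{align*}
Passing to a diagonal subsequence, we obtain $(n,c,u)$ such that, for every $T$,
\begin{gather*}
(n_\eps,c_\eps,\nabla c_\eps,u_\eps)\to(n,c,\nabla c,u)\quad\text{boundedly almost everywhere in }Q_T,\\
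N_\eps^m\rightharpoonup n^m\ \text{ in }L^2(0,T;H^1),\qquad
\partial_tn_\eps\rightharpoonup n_t\ \text{ in }L^2(0,T;(H^1)^*),\\
(c_\eps,u_\eps)\rightharpoonup(c,u)\ \text{ in }X_T .
\end{gather*}
Since $S$ is bounded and continuous, every term passes to the limit, as do the initial and boundary conditions. We obtain \eqref{weakn}, and \eqref{uc} with $\rho=n$. The pressure is defined by
\[
\nabla P=(I-\cP)\big[\Delta u+n\nabla\phi-\kappa(u\cdot\nabla)u\big]\in L^2(Q_T),\qquad \io P=0 .
\]
Finally, Lemma \ref{all} gives \eqref{bound} for almost every $t$. The map $t\mapsto(n,c,u)$ is continuous into $(H^1)^*\times H^1\times H^1$, so \eqref{bound} holds for every $t$ by weak-star lower semicontinuity.
\end{proof}

\end{document}
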